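# Residually Small Varieties Omitting Type **1**

Claude

*Autonomous unpublished manuscript*

**Abstract**

We characterize residual smallness for finitely generated varieties that omit type **1**. The criterion is a term condition on finite subdirectly irreducible algebras which combines the Freese–McKenzie condition with rectangulation. It holds if and only if every member of the variety embeds in a compact Hausdorff algebra. We also determine the sets of types for which the RS conjecture is true, by constructing counterexamples of type–set {**1**} and of type–set {**5**}.

## 1 Introduction

In 1981 R. Freese and R. McKenzie [1] proved that a finitely generated congruence modular variety is residually small exactly when it satisfies a certain commutator identity. The identity says, in effect, that the centralizer of an abelian monolith is abelian. When it holds, the variety has a finite residual bound. The *RS problem* asks for a characterization of all finite algebras that generate residually small varieties, and the *RS conjecture* asserts that these varieties always have a finite residual bound. D. Hobby and McKenzie [2] settled both for varieties omitting types **1** and **5**, by showing that residual smallness then forces modularity. McKenzie later refuted the conjecture [7] and proved that no solution of the problem can be decidable [8]. R. Willard [10] conjectured that residual largeness is nevertheless recursively enumerable, and expected this to follow from a solution of the RS problem.

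The closest earlier work beyond the modular case is McKenzie's characterization of the residually small locally finite varieties that omit types **1** and **2**. It rests on the notion of rectangulation modulo a gene, and it gives recursive enumerability for that class. This work is unpublished, and we know it only from the accounts in [6] and [10]. K. Kearnes and Á. Szendrei [6] showed that self–rectangulation is the analogue for type **5** of abelianness for type **2**. Other results on the RS problem concern subdirectly irreducible algebras with restricted type labeling [3], nilpotent algebras [4] and abelian varieties [5].

Here we solve the RS problem for varieties that omit type **1**, that is, for all finite algebras with a Taylor term. We treat rectangulation and abelianness as two cases of one condition, called linearity, and prove that the variety is residually small if and only if, in its finite subdirectly irreducible members, every central tolerance is linear. This proves the conjecture of Willard quoted above for these varieties. It also answers, for these varieties, W. Taylor's question [9] whether every algebra in a residually small variety embeds in a compact Hausdorff algebra. The new case in the characterization is that of a monolith of type **2** in a nonmodular variety, where minimal sets may have tails. For nonabelian monoliths, the tolerance supplied by Section 2 is already provided by McKenzie's theorem quoted in [6]. We do not characterize residual smallness when type **1** is present.

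The last two sections concern finite residual bounds. We obtain such bounds for semirings and similar algebras. We then show that the RS conjecture fails for type–set {**1**} and for type–set {**5**}, so neither type can be admitted in the theorem of Hobby and McKenzie.

## 2 Centrality and Linearity

We use tame congruence theory as developed in [2]. Languages may be infinite unless we say otherwise. A tolerance is a reflexive, symmetric, compatible binary relation.

Throughout this section $\mathbf S$ is a finite subdirectly irreducible algebra with monolith $\mu$, and $\mathrm{typ}(0,\mu)\ne\mathbf 1$. Fix a $\langle 0,\mu\rangle$–minimal set $U=e(S)$, where $e$ is an idempotent polynomial, and a trace $N\subseteq U$. We choose a set $D\subseteq U$, an element $o\in D\cap N$ and a ternary polynomial $d$ preserving $U$ as follows.

If the type is **2**, then $D$ is the body of $U$, $o\in N$ is arbitrary, and $d$ is a pseudo–Mal'cev operation. If the type is nonabelian, then $N=\{0,1\}$ and $U$ has a pseudo–meet operation $\sqcap$ with unit $1$. In this case we put $D=\{1\}$, $o=1$ and $d(x,y,z)=x\sqcap z$.

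We call these data a **frame** of $\mathbf S$. By Lemmas 4.15 and 4.20 of [2], they have the following properties.

(f1) $d(x,x,y)=y=d(y,x,x)$ for $x\in D$ and $y\in U$.

(f2) For $a,b\in D$, the map $x\mapsto d(x,a,b)$ is a permutation of $U$ which maps $D$ onto $D$.

(f3) $d(x,o,w)=x$ for $x\in U-D$ and $w\in N$.

(f4) The operation $x+y=d(x,o,y)$ makes $N$ a commutative monoid with neutral element $o$.

In type **2**, property (f3) holds because $d(x,o,w)\mathrel\mu d(x,o,o)=x$ and the elements of the tail form singleton $\mu|_U$–classes. The monoid in (f4) is then the additive group of the vector space $\mathbf S|_N$.

Let $R$ be a reflexive, symmetric relation on an algebra. Unary polynomials $t(x,\mathbf c)$ and $t(x,\mathbf c')$ are **$R$–twins** if $t$ is a polynomial and $\mathbf c\mathrel R\mathbf c'$ coordinatewise. An **$R$–matrix** is a matrix
$$
\begin{pmatrix}p&q\\ r&s\end{pmatrix}=
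\begin{pmatrix}t(\mathbf a,\mathbf c)&t(\mathbf a,\mathbf c')\\ t(\mathbf a',\mathbf c)&t(\mathbf a',\mathbf c')\end{pmatrix} \tag{1}
$$
where $t$ is a polynomial, $\mathbf a\mathrel R\mathbf a'$ and $\mathbf c\mathrel R\mathbf c'$.

**Definition 2.1** A tolerance $\tau$ of $\mathbf S$ is **central** if any $\tau$–twins $f,g$ that both map $N$ into $N$ satisfy
$$f(x)+g(y)=f(y)+g(x)\qquad(x,y\in N).$$
It is **linear** if every $\tau$–matrix (1) with entries in $U$ satisfies
$$p,s\in D\quad\Longrightarrow\quad q,r\in D\ \text{ and }\ s=d(r,p,q).$$

Both notions refer to the chosen frame. For a nonabelian monolith, linearity says that $\tau$ rectangulates itself modulo the associated gene, in the sense of [6]. In type **2**, it says that membership in the body is a rectangular condition and that matrices in the body obey the affine law.

Our first lemma plays the role of Jónsson's Lemma.

**LEMMA 2.2** *If $\mathbf S\in\mathcal V(\mathbf A)$ and $|A|=n<\omega$, then $\mathbf S$ has a central tolerance which contains an equivalence relation with at most $n$ classes.*

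*Proof.* Choose a subalgebra $\mathbf B$ of a finite power of $\mathbf A$ and a surjective homomorphism $\pi\colon\mathbf B\to\mathbf S$. Put $\theta=\ker\pi$ and $\theta^*=\pi^{-1}(\mu)$. Let $\beta$ be minimal among the congruences that lie below $\theta^*$ but not below $\theta$. Some coordinate projection has a kernel $\eta$ that does not contain $\beta$. By minimality,
$$\beta\wedge\eta\le\theta. \tag{2}$$
The relation $\tau=\pi(\eta)$ is a tolerance. The images of the $\eta$–classes cover $S$ by at most $n$ sets of pairwise $\tau$–related elements. Shrinking this cover to a partition gives the required equivalence relation. It remains to prove that $\tau$ is central.

By [2, Lemma 2.18], $U=\pi(U')$ for a $\langle\theta,\theta^*\rangle$–minimal set $U'=e'(B)$, where $e'$ is an idempotent polynomial. The set $N'=U'\cap\pi^{-1}(N)$ is a trace mapping onto $N$. We have $\theta\vee\beta=\theta^*$, and restriction to $U'$ preserves joins [2, Lemma 2.3]. Hence there are $u,v\in N'$ with $(u,v)\in\beta-\theta$.

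Let $f,g$ be $\tau$–twins mapping $N$ into $N$. Lifting their parameters and composing with $e'$, we obtain $\eta$–twins $f',g'$ which map $N'$ into $N'$ and induce $f,g$ on $N$.

Suppose that the type is **2**, and let $d'$ be a pseudo–Mal'cev operation of $U'$. The element $z=d'(f'(v),f'(u),g'(u))$ satisfies
$$z\mathrel\beta g'(u)\mathrel\beta g'(v),\qquad z\mathrel\eta d'(g'(v),g'(u),g'(u))=g'(v).$$
Thus $z\mathrel\theta g'(v)$ by (2). On $N$ the operation $d'$ induces the unique Mal'cev polynomial of the vector space, so
$$f(\pi u)-f(\pi v)=g(\pi u)-g(\pi v).$$
Both $f|_N$ and $g|_N$ have the form $x\mapsto\lambda x+c$. Since $\pi u\ne\pi v$, they have the same scalar $\lambda$, and this is the centrality condition.

Suppose that the type is nonabelian. Then $1$ has only one preimage $1'$ in $N'$. For types **3** and **4** this holds because $|N'|=2$ [2, Lemma 4.17]. For type **5**, the unit of a pseudo–meet operation of $U'$ forms a singleton $\theta|_{U'}$–class, and it maps to $1$ because $\mathbf S|_N$ has only one semilattice polynomial.

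As $N=\{\pi u,\pi v\}$, we must show that
$$f(\pi u)\sqcap g(\pi v)=f(\pi v)\sqcap g(\pi u).$$
If the left side is $1$, then $f'(u)=1'=g'(v)$. Each of $f'(v)$ and $g'(u)$ is then related to $1'$ by both $\beta$ and $\eta$, so the right side is $1$ by (2). The converse is symmetric. $\square$

The first step of the next proof adapts a construction of McKenzie recorded in [6, Lemma 2.7]. The second adapts the method of [1].

**THEOREM 2.3** *If $\mathcal V(\mathbf S)$ is residually small, then every central tolerance of $\mathbf S$ is linear.*

*Proof.* Let $\tau$ be central, fix $w\in N-\{o\}$, and let $I$ be an arbitrary infinite set. Let $\mathbf C\le\mathbf S^I$ consist of the functions which are constant outside a finite set and whose values are pairwise $\tau$–related. We write $\widehat u$ for the constant function with value $u$, and $\langle u;v\rangle_i$ for the function with value $v$ at $i$ and $u$ elsewhere. Polynomials of $\mathbf S$ act coordinatewise as polynomials of $\mathbf C$. The coordinate functions of any unary polynomial of $\mathbf C$ are pairwise $\tau$–twins.

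Consider a $\tau$–matrix (1) with entries in $U$ and with $p,s\in D$. Form the tuples
$$\mathbf x_i=\langle\mathbf a;\mathbf a'\rangle_i,\qquad \mathbf y_i=\langle\mathbf c;\mathbf c'\rangle_i$$
of elements of $C$. For $i\ne j$, let $\gamma_{ij}$ be the least congruence identifying the tuples $\mathbf x_i$ and $\mathbf x_j$. It relates the elements
$$P_i=t(\mathbf x_i,\mathbf y_i)=\langle p;s\rangle_i\quad\text{and}\quad Q_{ij}=t(\mathbf x_j,\mathbf y_i).$$
The function $Q_{ij}$ has value $q$ at $i$, value $r$ at $j$, and value $p$ elsewhere.

From a failure of linearity we shall obtain

$(*)$ a congruence $\delta$ of $\mathbf C$ and a pair which is not in $\delta$ but is in $\delta\vee\gamma_{ij}$ for all $i\ne j$.

This contradicts residual smallness. Indeed, let $\psi\ge\delta$ be maximal among the congruences omitting that pair. Then $\mathbf C/\psi$ is subdirectly irreducible and the finite tuples $\mathbf x_i/\psi$ are distinct, so $|C/\psi|\ge|I|$.

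*Step 1: $q,r\in D$.* Suppose not. Let $\delta$ be the congruence consisting of all $(x,y)$ such that
$$eF(x)=\widehat o\iff eF(y)=\widehat o\qquad\text{for all }F\in\mathrm{Pol}_1(\mathbf C).$$
Clearly $(\widehat o,\widehat w)\notin\delta$. Fix $i\ne j$, and put
$$v=d(Q_{ij},P_i,\widehat o),\qquad v'=d(v,\widehat o,\widehat w).$$
By (f1), $v\mathrel{\gamma_{ij}}\widehat o$ and $v'\mathrel{\gamma_{ij}}\widehat w$. By (f2), $v(l)\notin D$ for some $l\in\{i,j\}$. To obtain $(*)$ it suffices to prove $v\mathrel\delta v'$.

Let $F\in\mathrm{Pol}_1(\mathbf C)$ have coordinate functions $f_k$, and define
$$h_k(x)=ef_k\big(d(v(k),o,x)\big)\qquad(k\in I).$$
The $h_k$ are pairwise $\tau$–twins, and
$$eF(v)=(h_k(o))_{k\in I},\qquad eF(v')=(h_k(w))_{k\in I}.$$
Assume that one of these two elements is $\widehat o$. Since $N$ is a $\mu|_U$–class, every $h_k$ maps $N$ into $N$. By (f3), $h_l$ is constant on $N$, so its value there is $o$. Centrality, applied to $h_l$ and $h_k$, gives $h_k(o)=h_k(w)$ for all $k$. Thus both elements are $\widehat o$, and $v\mathrel\delta v'$.

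Step 1 now holds for all $\tau$–matrices with entries in $U$. This finishes the proof in the nonabelian case, so assume that the type is **2**.

*Step 2: $s=d(r,p,q)$.* Suppose that $s'=d(r,p,q)$ differs from $s$. Fix $i\ne j$ and write $\equiv$ for $\gamma_{ij}$. By (f1), the polynomial
$$G(\mathbf x)=d\big(t(\mathbf x,\widehat{\mathbf c}),\ \widehat p,\ t(\widehat{\mathbf a},\mathbf y_i)\big)$$
satisfies $G(\mathbf x_j)=Q_{ij}$ and $G(\mathbf x_i)=\langle p;s'\rangle_i$. Hence $P_i\equiv\langle p;s'\rangle_i$. Applying $d(x,P_i,\widehat o)$ gives
$$\widehat o\equiv\langle o;v\rangle_i,\qquad\text{where } v=d(s',s,o)\in D-\{o\}. \tag{3}$$
In particular $\langle o;v\rangle_i\in C$, so $o\mathrel\tau v$.

We next replace $v$ by $w$ in (3). Since $(o,w)\in\mu\le\mathrm{Cg}(o,v)$, there is a chain from $o$ to $w$ whose links have the form $\{f(o),f(v)\}$, where $f$ is a polynomial with range in $U$. For such an $f$, the values of $f(d(x,y,o))$ at $x,y\in\{o,v\}$ form a $\tau$–matrix. Both of its diagonal entries are $f(o)$, and another entry is $f(v)$. By Step 1, $f(o)\in D$ implies $f(v)\in D$. The converse follows by interchanging $o$ and $v$. Therefore the entire chain lies in $D$.

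Let $z,z'$ be consecutive members of the chain, and assume that $\langle o;z\rangle_i$ belongs to $C$ and is congruent to $\widehat o$. If $(z,z')=(f(o),f(v))$, then (3) gives $\widehat z\equiv\langle z;z'\rangle_i$, whence
$$\langle o;z'\rangle_i=d\big(\langle o;z\rangle_i,\ \widehat z,\ \langle z;z'\rangle_i\big)\equiv\langle o;z\rangle_i .$$
If $(z,z')=(f(v),f(o))$, then $\widehat{z'}\equiv\langle z';z\rangle_i$, whence
$$\langle o;z'\rangle_i=d\big(\langle o;z\rangle_i,\ \langle z';z\rangle_i,\ \widehat{z'}\big)\equiv\langle o;z\rangle_i .$$
By induction, $w_i:=\langle o;w\rangle_i$ belongs to $C$ and $(\widehat o,w_i)\in\gamma_{ij}$. This holds for all $i\ne j$.

Let $\delta$ be generated by all pairs $(w_j,w_k)$. We shall have $(*)$ once we show that $(\widehat o,w_i)\notin\delta$. Let $Z$ be the set of functions in $N^I$ which equal $o$ almost everywhere and whose values have sum $o$.

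Suppose that $F\in\mathrm{Pol}_1(\mathbf C)$ has range in $U^I$ and that $F(w_j)\in Z$. Then each coordinate function $f_l$ maps $N$ into $N$. For $k\neq j$, the elements $F(w_j)$ and $F(w_k)$ agree outside $\{j,k\}$, and centrality gives
$$f_j(w)+f_k(o)=f_j(o)+f_k(w).$$
Thus $F(w_k)\in Z$. Applying $e$ to a Mal'cev chain, we conclude that every element of $C\cap U^I$ which is $\delta$–related to $\widehat o$ lies in $Z$. But $w_i\notin Z$. $\square$

## 3 A Characterization of Residual Smallness

Let $M_m$ be the set consisting of $0$ and the complex $m$–th roots of unity. An **$(n,m)$–character** of an algebra $\mathbf C$ is a function $\varphi\colon C\to M_m$ for which there is an equivalence relation $R$ on $C$, with at most $n$ classes, such that
$$\varphi(p)\varphi(s)=\varphi(q)\varphi(r) \tag{4}$$
for every $R$–matrix (1). We do not require $R$ to be a congruence. Note that if $f$ is a unary polynomial of $\mathbf C$ or a homomorphism into $\mathbf C$, then $\varphi\circ f$ is again an $(n,m)$–character.

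A topological algebra is **Boolean** if it is compact, Hausdorff and totally disconnected. We can now state our main result.

**THEOREM 3.1** *Let $\mathbf A$ be an algebra with $n<\omega$ elements such that $\mathcal V=\mathcal V(\mathbf A)$ omits type $\mathbf 1$. The following are equivalent.*

(i) *$\mathcal V$ is residually small.*

(ii) *In each finite subdirectly irreducible member of $\mathcal V$, every central tolerance is linear.*

(iii) *In each member of $\mathcal V$, the $(n,n!)$–characters separate points.*

(iv) *Each member of $\mathcal V$ embeds in a Boolean topological algebra.*

(v) *Each member of $\mathcal V$ embeds in a compact Hausdorff topological algebra.*

*In* (ii) *it makes no difference whether one frame of each algebra is tested or all of them.*

We prepare for the proof with three lemmas. None of them assumes that a variety omits type **1**.

**LEMMA 3.2** *Let $|A|=n<\omega$, and let $\mathbf S\in\mathcal V(\mathbf A)$ be a finite subdirectly irreducible algebra with a frame. If $\tau$ is a linear tolerance of $\mathbf S$, then some function $\varphi\colon S\to M_{n!}$ is nonconstant on $N$ and satisfies* (4) *for all $\tau$–matrices.*

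*Proof.* Put $G=\{x\in D: x\mathrel\tau o\}$. Since $d$ is a Mal'cev operation on $D$ and preserves $\tau$, the relation $\tau|_D$ is transitive. Hence $G^2\subseteq\tau$. Moreover $G$ is closed under $d$.

Every matrix of the algebra $(G;d)$ is a $\tau$–matrix with entries in $D$. If $p=q$ in such a matrix, linearity gives $s=d(r,p,p)=r$. Thus $(G;d)$ is an abelian Mal'cev algebra. Consequently $G$ is an abelian group with zero $o$ in which $d(x,y,z)=x-y+z$. (If the monolith is nonabelian, this group is trivial.)

Put $m=n!$. Every unary polynomial $f$ of $\mathbf A$ satisfies $f^{2m}=f^m$. This is expressible by identities, so it also holds in $\mathbf S$. Applying it to the translations $d(x,o,g)$, we see that the exponent of $G$ divides $m$.

Fix $w\in N-\{o\}$. Choose a homomorphism $\chi$ from $G$ to the group of $m$–th roots of unity, with $\chi(w)\ne1$ if $w\in G$. Define
$$\varphi(x)=\begin{cases}\chi(e(x))&\text{if }e(x)\in G,\\ 0&\text{otherwise.}\end{cases}$$
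Then $\varphi(o)=1\ne\varphi(w)$.

To check (4) we may apply $e$ and assume that the entries of the matrix are in $U$. The four entries of a $\tau$–matrix are pairwise $\tau$–related. If $p,s\in G$, linearity therefore gives $q,r\in G$ and $p+s=q+r$, and (4) follows. If $q,r\in G$, interchange the columns and argue in the same way. In all other cases both sides of (4) are zero. $\square$

**LEMMA 3.3** *If the $(n,m)$–characters separate points in every finite member of a locally finite variety, then they do so in every member.*

*Proof.* Let $a\ne b$ in a member $\mathbf C$. Consider the compact space of all pairs of functions $\varphi\colon C\to M_m$ and $\rho\colon C\to\{1,\dots,n\}$. For each finite subalgebra $\mathbf B$ containing $a$ and $b$, impose the conditions that $\varphi(a)\ne\varphi(b)$ and that (4) hold for all $\ker(\rho|_B)$–matrices of $\mathbf B$. These conditions define a nonempty closed set, which decreases as $\mathbf B$ increases. The finite subalgebras form a directed family, so some pair $(\varphi,\rho)$ lies in all these sets. Every $\ker\rho$–matrix of $\mathbf C$ is computed in a finite subalgebra. Hence $\varphi$ is the required character. $\square$

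**LEMMA 3.4** *Let $\mathbf C$ be an algebra.*

(1) *If $\varphi$ is an $(n,m)$–character of $\mathbf C$ and $t(x,y_1,\dots,y_k)$ is a term, then there are at most $n^k(m+1)^n$ functions of the form $x\mapsto\varphi(t(x,\mathbf c))$ with $\mathbf c\in C^k$.*

(2) *If characters separate the points of $\mathbf C$, then $\mathbf C$ is a dense subalgebra of a Boolean topological algebra.*

*Proof.* Let $R$ be the equivalence relation belonging to $\varphi$. There are at most $n^k$ ways to prescribe the $R$–classes of the entries of $\mathbf c$. Fix one of them, and let $x$ range over a single $R$–class. By (4), all $2\times2$ minors of the array $\big(\varphi(t(x,\mathbf c))\big)_{x,\mathbf c}$ vanish. Its nonzero columns are therefore proportional, and their ratios are $m$–th roots of unity. So it has at most $m+1$ distinct columns. There are at most $n$ classes for $x$, and part (1) follows.

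For part (2), let $\mathcal B$ consist of all $Z\subseteq C$ such that, for each term $t(x,\mathbf y)$, only finitely many sets
$$Z_{t,\mathbf c}=\{x: t(x,\mathbf c)\in Z\}$$
arise as $\mathbf c$ varies. This is a Boolean algebra of sets. Composition of terms shows that $Z_{t,\mathbf c}\in\mathcal B$ whenever $Z\in\mathcal B$. By part (1), $\mathcal B$ contains the fibers of all characters, so it separates points. We may therefore regard $C$ as a dense subset of the Stone space $K$ of $\mathcal B$.

Let $f$ be a $k$–ary basic operation and let $Z\in\mathcal B$. Fixing all arguments but the $i$–th in $f^{-1}(Z)$ produces only finitely many sets. They generate a finite partition $\Pi_i$ of $C$ with blocks in $\mathcal B$. Changing the $i$–th argument within a block of $\Pi_i$ does not affect membership in $f^{-1}(Z)$. Hence $f^{-1}(Z)$ is a finite union of sets $Z_1\times\dots\times Z_k$ with $Z_i\in\Pi_i$, and so it is the intersection of $C^k$ with a unique clopen subset of $K^k$.

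We have obtained a Boolean homomorphism from $\mathcal B$ to the algebra of clopen subsets of $K^k$. Its Stone dual is a continuous map $K^k\to K$ extending $f$. $\square$

*Proof of Theorem 3.1.* Theorem 2.3 shows that (i) implies (ii), for all frames.

Assume (ii), for one frame of each algebra. Let $a\ne b$ in a finite $\mathbf C\in\mathcal V$, and factor by a congruence maximal with respect to omitting $(a,b)$. We obtain a homomorphism $\pi$ onto a subdirectly irreducible algebra $\mathbf S$ with monolith $\mathrm{Cg}(\pi a,\pi b)$. The central tolerance of Lemma 2.2 is linear, so Lemma 3.2 gives an $(n,n!)$–character $\varphi$ of $\mathbf S$ which is nonconstant on a class of the monolith. By Mal'cev's description of principal congruences, $\varphi f(\pi a)\ne\varphi f(\pi b)$ for some $f\in\mathrm{Pol}_1(\mathbf S)$. The character $\varphi f\pi$ separates $a$ from $b$. Lemma 3.3 now yields (iii).

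Lemma 3.4 shows that (iii) implies (iv), which trivially implies (v). Finally, compact Hausdorff algebras are equationally compact, and a variety is residually small if and only if each of its members embeds in an equationally compact algebra [9]. Thus (v) implies (i). $\square$

The implication (iii)$\Rightarrow$(i) used no hypothesis on types. We shall need this in Section 5.

**COROLLARY 3.5** *There is an algorithm which, given a finite algebra $\mathbf A$ of finite type such that $\mathcal V(\mathbf A)$ omits type $\mathbf 1$, halts if and only if $\mathcal V(\mathbf A)$ is residually large.*

*Proof.* Enumerate the subdirectly irreducible quotients $\mathbf S$ of subalgebras of finite powers of $\mathbf A$. For each of them, compute a frame and list the tolerances. The pairs of $\tau$–twins and the $\tau$–matrices form subalgebras of finite powers of $\mathbf S$ with known generators, so centrality and linearity can be tested. Halt on finding a tolerance which is central but not linear. $\square$

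## 4 Finite Residual Bounds

A basic translation is a unary polynomial obtained by fixing all but one argument of a basic operation. Theorem 3.1 gives a finite residual bound whenever the composites of basic translations have only finitely many forms.

**THEOREM 4.1** *Let $\mathcal V$ be a residually small variety which omits type $\mathbf 1$ and is generated by an algebra with $n<\omega$ elements. Suppose there are terms $t_j(x,y_1,\dots,y_k)$, $1\le j\le h$, such that in every member of $\mathcal V$ each composite of basic translations, including the identity, has the form $t_j(x,\mathbf c)$. Then, with $m=n!$, every subdirectly irreducible $\mathbf S\in\mathcal V$ satisfies*
$$|S|\le(m+1)^{h\,n^k(m+1)^n}.$$

*Proof.* By Theorem 3.1, some $(n,m)$–character $\varphi$ separates a pair in the monolith of $\mathbf S$. That pair lies in $\mathrm{Cg}(a,b)$ whenever $a\ne b$. Hence the functions $\varphi(t_j(x,\mathbf c))$ separate the points of $S$. By Lemma 3.4 there are at most $hn^k(m+1)^n$ such functions, and each has at most $m+1$ values. $\square$

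By a semiring we mean an algebra with an associative, commutative addition and an associative multiplication that distributes over it on both sides.

**COROLLARY 4.2** *The RS conjecture holds for finite semirings with a Taylor term. For finite semirings with idempotent addition, residual smallness of the generated variety is decidable and implies that the variety is finitely based.*

*Proof.* A composite of basic translations has one of the forms $x$, $ax$, $xb$, $axb$, with or without an added constant. So Theorem 4.1 applies with $h=8$ and $k=3$.

If addition is idempotent, the variety is congruence meet–semidistributive and omits type **1**. Willard [10] proved that a congruence meet–semidistributive variety of finite type with a finite residual bound is finitely based. He also gave an algorithm which decides, from a finite generator of a congruence meet–semidistributive variety and an integer $\ell$, whether the variety is residually less than $\ell$. Apply these results with the bound in Theorem 4.1. $\square$

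## 5 Varieties of Type **1** and of Type **5**

A finitely generated self–rectangulating variety of type–set $\{\mathbf 5\}$ has a finite residual bound [6]. The analogy between types **2** and **5** might suggest the same conclusion for every finitely generated residually small variety of type–set $\{\mathbf 5\}$. We show that this is false, and the same construction handles type **1**.

**THEOREM 5.1** *There are $12$–element algebras $\mathbf A_1$ and $\mathbf A_5$ of finite type, generating residually small varieties of type–sets $\{\mathbf 1\}$ and $\{\mathbf 5\}$ respectively, such that each of these varieties has an infinite subdirectly irreducible member.*

We describe the algebras with two sorts, *letters* and *states*. The set of states is $Q_0=\{0,1,2\}$. For $i,j\in\{1,2\}$, let $\lambda_{ij}\colon Q_0\to Q_0$ send $j$ to $i$ and everything else to $0$. The set of letters is
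$$L_0=\{0,\lambda_{11},\lambda_{21},\lambda_{22}\},$$
where $0$ is the zero map. For a letter $a$ define maps $a^+$ and $a^-$ by $a^+=a$, $\lambda_{ij}^-=\lambda_{ji}$ and $0^-=0$.

The operations of $\mathbf A_1$ are the constant unary operation $0$ on states and, for $\varepsilon\in\{+,-\}$, the operation $\sigma^\varepsilon\colon L_0^2\times Q_0^2\to Q_0$ given by
$$
\sigma^\varepsilon(a,b,x,y)=\begin{cases}
a^\varepsilon(x)&\text{if }a=b,\\
a^\varepsilon(y)&\text{if }a\ne b\text{ and }a^\varepsilon,b^\varepsilon\text{ have the same range},\\
0&\text{otherwise.}
\end{cases}
$$
We abbreviate $\sigma^\varepsilon(a,a,x,x)$ to $a^\varepsilon x$. The algebra $\mathbf A_5$ has, in addition, a flat meet on each sort: $x\wedge x=x$, and $x\wedge y=0$ if $x\neq y$.

A two–sorted algebra $(L,Q)$ is made into an ordinary algebra on $L\times Q$ in the usual way. We add the operation $(a,x)\star(b,y)=(a,y)$. Each two–sorted operation acts on the relevant components of its arguments, and the other component of its value is copied from the first argument. Because of $\star$, subalgebras of powers and their congruences are exactly the products of two–sorted ones. We use the two descriptions interchangeably.

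Letter–valued operations do not involve states. Hence in any member of either variety, "having the same letter" is a congruence. We denote it by $\kappa$.

**LEMMA 5.2** $\mathrm{typ}\{\mathcal V(\mathbf A_1)\}=\{\mathbf 1\}$ *and* $\mathrm{typ}\{\mathcal V(\mathbf A_5)\}=\{\mathbf 5\}$.

*Proof.* On a product of $\kappa$–classes, every polynomial of $\mathbf A_1$ depends on at most one variable. So $\kappa$ is strongly abelian. The operations of $\mathbf A_1/\kappa$ are projections. Thus $\mathbf A_1$ is strongly solvable, and so is every finite member of its variety [2, Corollary 7.6].

The variety $\mathcal V(\mathbf A_5)$ has the componentwise meet as a semilattice term, so it omits types **1** and **2**. On a product of $\kappa$–classes, every basic operation of $\mathbf A_5$ commutes with $\wedge$. This is expressible by identities, so it holds throughout the variety, and it extends to polynomials.

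If type **3** or **4** occurred, some member would have polynomials acting as the two lattice operations on a two–element set $\{u,v\}$. Suppose that $u\mathrel\kappa v$. As in [6, Lemma 2.5], each of these polynomials $g$ satisfies
$$g(u,v)=g(u,v)\wedge g(v,u)=g(u\wedge v,u\wedge v)=g(u,u)\wedge g(v,v)=u\wedge v.$$
This is impossible, since the two operations differ at $(u,v)$. If $(u,v)\notin\kappa$, the same calculation applies in the quotient by $\kappa$, which is term equivalent to a semilattice. $\square$

The sequences in the next proof are taken from McKenzie's counterexample [7].

**LEMMA 5.3** *Both varieties have an infinite subdirectly irreducible member.*

*Proof.* For $i\in\mathbb Z$ define $a_i\in L_0^{\mathbb Z}$ and $q_i\in Q_0^{\mathbb Z}$ by
$$
a_i(l)=\begin{cases}\lambda_{11}&l<i,\\ \lambda_{21}&l=i,\\ \lambda_{22}&l>i,\end{cases}
\qquad
q_i(l)=\begin{cases}1&l<i,\\ 2&l\ge i.\end{cases}
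$$
Take these elements together with all letters and states that have a zero coordinate. For arguments from this collection, the only values of $\sigma^\pm$ with no zero coordinate are
$$\sigma^+(a_i,a_i,q_{i+1},y)=q_i,\qquad\sigma^-(a_i,a_i,q_i,y)=q_{i+1},$$
where $y$ is arbitrary. The meet of two distinct elements has a zero coordinate. So the collection is a subalgebra, and identifying all elements with a zero coordinate, within each sort, is a congruence.

Consider a nontrivial congruence of the quotient. If it identifies $a_i$ with another letter, then acting on $q_{i+1}$ gives $q_i\equiv0$. If it identifies $q_i$ with another state, then applying $a_i^-$ gives $q_{i+1}\equiv0$. In either case the maps $a_j^\pm$ show that all states are identified. The quotient is therefore subdirectly irreducible. $\square$

**LEMMA 5.4** *Both varieties are residually small.*

*Proof.* By Lemma 3.3 and the implication (iii)$\Rightarrow$(i) of Theorem 3.1, it suffices to separate the points of each finite member by $(12,1)$–characters. Write such a member as $\mathbf B/\theta$, where $\mathbf B=(L,Q)$ is a subalgebra of the $X$–th power of the generator and $X$ is finite.

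Elements with different letters remain distinct in the quotient by $\kappa$, which is essentially a set or a semilattice. A homomorphism from this quotient to $\{0,1\}$ separating them is a $(1,1)$–character. It remains to separate states $p,q\in Q$ with $(p,q)\notin\theta$. We write $\equiv$ for $\theta$, and $[\Phi]\in\{0,1\}$ for the truth value of a statement $\Phi$.

A *partial identity* is a self–map of $Q_0^X$ given by sets $F_l\subseteq\{1,2\}$, $l\in X$: in coordinate $l$ it fixes the members of $F_l$ and sends everything else to $0$. Its *support* is $\{l:F_l\ne\emptyset\}$. Partial identities commute, and we order them by coordinatewise inclusion. Let $E$ be the set of those that are given by polynomials with parameters in $\mathbf B$. This is a finite monoid whose members preserve $Q$ and $\theta$.

Call a pair $(e,z)$, with $e\in E$ and $z\in eQ$, *good* if there is a $z'\in eQ$ with $z'\not\equiv z$ such that
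$$fz\equiv fz'\quad\text{and}\quad fz\not\equiv z\qquad\text{for all }f\in E\text{ with }f\not\ge e. \tag{5}$$
For a good pair put $\varphi_{e,z}(x)=[ex\equiv z]$. This function is constant on $\theta$–classes.

We first find such a function separating $p$ from $q$. Choose $e\in E$ minimal with $ep\not\equiv eq$, and put $z=ep$, $z'=eq$. Minimality gives the first condition in (5). If there were $f,f'\not\ge e$ in $E$ with $fz\equiv z$ and $f'z'\equiv z'$, then
$$z\equiv fz'\equiv ff'z'\equiv ff'z=f'fz\equiv f'z\equiv z',$$
a contradiction. After interchanging $p$ and $q$ if necessary, $(e,z)$ is therefore good, and $\varphi_{e,z}$ separates $p$ from $q$.

Let $Y$ be the support of this $e$. It is nonempty since $z\ne z'$; fix $k\in Y$. By a *test* we mean any of the following functions:

* a constant function with value $0$ or $1$;
* a function $a\mapsto[a|_Y=c|_Y]$ on $L$, where $c\in L$ is nowhere zero on $Y$;
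* a function $\varphi_{e,z}$ on $Q$, where $(e,z)$ is any good pair such that $e$ has support $Y$.

*Claim. Once the $k$–th coordinates of the arguments of a two–sorted basic operation are fixed, any test of its value is a product of tests of its individual arguments.*

This is clear for constant tests, for the constant operation, and for the meet of letters. Consider a test $\varphi_{e,z}$, with $z'$ as in (5).

For $\mathbf A_5$, the map $x\mapsto x\wedge z$ belongs to $E$ and fixes $z$, so it lies above $e$ by (5). Since $ez=z$, it equals $e$. If $x\wedge z\equiv z$, then (5), applied to the map $y\mapsto y\wedge x$, gives $x\ge z$. Thus $\varphi_{e,z}(x)=[x\ge z]$, which proves the claim for the meet of states.

It remains to treat $\sigma=\sigma^\varepsilon$. For $a\in L$, write $a$ for the map $a^\varepsilon$ and $\bar a$ for $a^{-\varepsilon}$. Then $a\bar a\in E$. Call $a$ *admissible* if $a\bar a\ge e$. This depends only on $a|_Y$. It means that at each $l\in Y$ the map $a(l)$ is nonzero and has the same range as the $l$–th coordinate of $e$.

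The element $e\sigma(a,b,x,y)$ is fixed by both $a\bar a$ and $b\bar b$. If it is congruent to $z$, then (5) shows that $a$ and $b$ are admissible.

Now let $a,b$ be any admissible letters. The maps
$$f(x)=\sigma(a,b,\bar ax,0),\qquad f'(x)=\sigma(a,b,0,\bar ax)$$
belong to $E$, and a coordinatewise check gives
$$x=\sigma(a,b,\bar afx,\bar af'x)\qquad(x\in eQ).$$
If neither $f$ nor $f'$ were above $e$, this formula and (5) would give $z\equiv z'$. So one of them is above $e$. Accordingly, $a$ and $b$ either agree everywhere on $Y$ or differ everywhere on $Y$. In particular, admissible letters that agree at $k$ agree on $Y$.

Prescribe the values $a(k)$ and $b(k)$. If either value is not taken by an admissible letter, then $\varphi_{e,z}(\sigma(a,b,x,y))=0$. Otherwise choose admissible letters $c,c'$ with the prescribed values. By what we have proved,
$$\varphi_{e,z}(\sigma(a,b,x,y))=[a|_Y=c|_Y]\cdot[b|_Y=c'|_Y]\cdot[ec\xi\equiv z],$$
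where $\xi=x$ if $c(k)=c'(k)$ and $\xi=y$ otherwise.

We must show that the last factor is a test. Put $e^*=\bar cec$. This is a member of $E$ with support $Y$, and $c,\bar c$ are mutually inverse polynomial bijections between $e^*Q$ and $eQ$. The last factor is therefore $[e^*\xi\equiv\bar cz]$. If $f\in E$ and $f\not\ge e^*$, then $g=cf\bar c$ belongs to $E$ and $g\not\ge e$. From $gz\equiv gz'$ we obtain $f\bar cz\equiv f\bar cz'$ by applying $\bar c$. From $gz\not\equiv z$ we obtain $f\bar cz\not\equiv\bar cz$. Thus $(e^*,\bar cz)$ is good, with witness $\bar cz'$. The claim is proved.

Fixing the $k$–th coordinates of the variables of a polynomial fixes the $k$–th coordinate of each subterm. By the claim and induction, a test of the value of the polynomial then becomes a product of functions of single variables. Hence every test, viewed as a function on $L\times Q$, satisfies (4) for all $\eta$–matrices, where $\eta$ is the kernel of the $k$–th projection.

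The images of the $\eta$–classes cover $B/\theta$ by at most $12$ sets. Shrinking this cover to a partition, we see that the test separating $p$ from $q$ induces a $(12,1)$–character of $\mathbf B/\theta$. $\square$

Lemmas 5.2–5.4 prove Theorem 5.1.

**COROLLARY 5.5** *For a set $T\subseteq\{\mathbf 1,\dots,\mathbf 5\}$ the following are equivalent.*

(i) *Every finitely generated residually small variety with type–set contained in $T$ has a finite residual bound.*

(ii) $T\subseteq\{\mathbf 2,\mathbf 3,\mathbf 4\}$.

*Proof.* Theorem 5.1 shows that (i) implies (ii). Conversely, a residually small locally finite variety omitting types **1** and **5** is congruence modular [2, Theorem 10.4]. If it is finitely generated, it has a finite residual bound by [1]. $\square$
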